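\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=6em]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\genus}{g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Contracting low degree points, three at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derickx proved that on a cover of curves almost every point of small degree is pulled back from an intermediate curve. We give a short proof of this theorem, with no case distinction, from Faltings' theorem and Riemann--Roch alone. One further step lowers the genus bound to that of Vojta and Song--Tucker, which is sharp.
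\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the following theorem of Derickx.

\begin{theorem}[{\cite[Thm.~1.1]{Der}}]\label{thm:main}
Let $f\colon X\to Y$ be a dominant morphism of nice\footnote{That is, smooth, projective and geometrically integral.} curves over a number field $K$, and suppose that the integer $d$ satisfies
\begin{equation}\label{eq:main}
\genus(X)>\deg(f)\genus(Y)+(2d-1)(\deg f-1).
\end{equation}
Then, with finitely many exceptions, each closed point $x\in X$ of degree $d$ equals $f_1^*(z)$ for some decomposition $X\xrightarrow{f_1}Z\xrightarrow{f_2}Y$ of $f$ with $\deg f_1>1$ and some closed point $z\in Z$ of degree $d/\deg f_1$.
\end{theorem}

The idea is to play three exceptions against each other. If there are infinitely many, then Faltings' theorem provides three of them, $x_1,x_2,x_3$, in different fibres of $f$, and a non-zero function that vanishes at $x_3$ and has polar divisor at most $x_1+x_2$. Such a function must generate $K(X)$ over $K(Y)$, but its degree is too small for that.

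The same functions also give the conclusion under a weaker hypothesis.

\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} remains true when \eqref{eq:main} is replaced by
\begin{equation}\label{eq:sharp}
\genus(X)-1>(d+\genus(Y)-1)\deg f.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sources}
Suppose that a nice curve $X$ over a number field $K$ has genus larger than $2d(d-1)+1$. Then there are finitely many morphisms of degree $>1$ from $X$ to nice curves such that, with finitely many exceptions, each closed point of degree $d$ on $X$ is the pullback of a closed point along one of them.
\end{corollary}

\begin{proof}
We may assume that there are infinitely many points of degree $d$, in which case some non-constant $f\colon X\to\PP^1_K$ has degree at most $2d$ \cite[Prop.~2]{Fre}. This $f$ satisfies \eqref{eq:sharp}, and only finitely many fields lie between $K(\PP^1)$ and $K(X)$.
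\end{proof}

\section{Comparison with earlier work}

\subsection{Comparing the proofs of Theorem~\ref{thm:main}}

The proof in \cite[\S4]{Der} treats one point $x$ at a time. By Faltings' theorem, almost every $x$ is $\PP^1$-parameterised or AV-parameterised, and each kind has its own proposition. For the second kind, a variant of a lemma of Frey shows that $2x$ moves in a pencil; this uses an extension of $K$ and a point of infinite order. The Castelnuovo--Severi inequality then shows that $x$ or $2x$ is a pullback. Finally, a ramification argument passes from $2x$ to $x$.

Working with $x_1+x_2-x_3$ removes three of these steps.
\begin{enumerate}
\item Points need not be sorted into two kinds, because the argument never asks whether the abelian variety supplied by Faltings' theorem has positive dimension.
\item Frey's lemma is not needed, because a non-zero function that vanishes at $x_3$ is automatically non-constant.
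\item Ramification plays no role, because the divisor $x_1+x_2$ is reduced.
\end{enumerate}
Nor do we quote the Castelnuovo--Severi inequality. The special case that matters, where one of the two maps goes to $\PP^1$, comes out of the dimension count in Lemma~\ref{lem:rr}. The deep input, Faltings' theorem, is the same in both proofs, and the plan of setting a function of degree at most $2d$ against $f$ is taken from Derickx. His proof also locates the exceptions among the non-parameterised and the ramified points. That is not part of Theorem~\ref{thm:main}, and we do not reprove it.

We use that a translate of an abelian variety is closed under $(a,b,c)\mapsto a+b-c$. The application of this fact to low degree points goes back to Abramovich and Harris \cite{AH} and to Frey \cite{Fre}. Kadets and Vogt call it the abelian translate property \cite[\S2.1]{KV}.

\subsection{Comparing Theorem~\ref{thm:sharp}}

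Inequality \eqref{eq:main} forces $\deg f\geq2$, and its lower bound for $\genus(X)$ exceeds the one in \eqref{eq:sharp} by $d(\deg f-2)$. Assuming \eqref{eq:sharp}, Song and Tucker \cite[Prop.~2.3]{ST} proved that only finitely many points of degree $d$ satisfy $K(f(x))=K(x)$; the case $Y=\PP^1$ is due to Vojta \cite[Cor.~0.3]{Voj}. As discussed in \cite[\S2.1]{Der}, their result has the weaker hypothesis, while Theorem~\ref{thm:main} has the stronger conclusion. Theorem~\ref{thm:sharp} implies both results, and its proof uses neither.

Vojta's bound is sharp. For an elliptic curve $E$ of positive rank, there are curves $X\subset E\times\PP^1$ whose projection $f$ to $\PP^1$ satisfies $\genus(X)-1=(d-1)\deg f$, and which have infinitely many points of degree $d$ with $K(f(x))=K(x)$ \cite[\S1.1]{KV}. Hence equality cannot be allowed in \eqref{eq:sharp}.

\subsection{Comparing Corollary~\ref{cor:sources}}

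This is \cite[Cor.~1.3]{Der} with the bound $(2d-1)^2=4d(d-1)+1$ lowered to $2d(d-1)+1$. Viray and Vogt \cite[Thm.~6.0.1]{VV} strengthened the same corollary in another direction, by showing that a single morphism suffices for points of very low degree.

\section{Background}

From now on $f\colon X\to Y$ is a dominant morphism of nice curves over a number field $K$, and $n=\deg f$. We take $d\geq1$, since otherwise there is nothing to prove. Closed points are viewed as prime divisors. For a divisor $D$ on $X$ put
\[
L(D)=\{u\in K(X)^\times\mid \ddiv u+D\geq0\}\cup\{0\},
\]
and likewise on $Y$. The dimension of $L(D)$ does not change when $K$ is extended. So $L(D)\neq0$ as soon as $D$ is linearly equivalent over $\overline K$ to an effective divisor.

Each field between $K(Y)$ and $K(X)$ is the function field of a nice curve $Z$, and so gives a decomposition $X\xrightarrow{f_1}Z\xrightarrow{f_2}Y$ of $f$.

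\begin{definition}
A closed point $x\in X$ is \emph{exceptional} if it cannot be written as $f_1^*(z)$ for such a decomposition with $\deg f_1>1$ and a closed point $z\in Z$.
\end{definition}

If $x=f_1^*(z)$, then $\deg z=\deg x/\deg f_1$. Both theorems therefore assert that there are only finitely many exceptional points of degree $d$. Apart from Riemann--Roch, their proofs quote only the following result.

\begin{theorem}[Faltings \cite{Fal}]\label{thm:faltings}
Let $W$ be a closed subvariety of an abelian variety $J$ over a number field $K$. Then $W(K)$ is covered by finitely many translates $a+A\subseteq W$, where $a\in J(K)$ and $A$ is an abelian subvariety of $J$, possibly zero.
\end{theorem}

The next lemma is standard \cite[Prop.~3.11.1]{Sti}; we include its proof.

\begin{lemma}\label{lem:rr}
If $L(D)$ contains a basis $w_1,\dots,w_n$ of $K(X)$ over $K(Y)$, then
\[
\genus(X)\leq 1+n(\genus(Y)-1)+\deg D.
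\]
\end{lemma}

\begin{proof}
For a divisor $B$ on $Y$, the map $(c_i)\mapsto\sum c_iw_i$ embeds $L(B)^{\oplus n}$ in $L(D+f^*B)$. When $\deg B$ is large, Riemann--Roch turns this into
\[
n(\deg B+1-\genus(Y))\leq\deg D+n\deg B+1-\genus(X).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:three}
Suppose that there are infinitely many exceptional points of degree $d$. Then there is an infinite set $\Sigma$ of such points with the following property: for all distinct $x_1,x_2,x_3\in\Sigma$, some $u\in L(x_1+x_2-x_3)$ satisfies $K(Y)(u)=K(X)$.
\end{proposition}

\begin{proof}
Fix a closed point $x_0$ of degree $d$, and let $W$ be the image of $\Sym^dX$ in the Jacobian of $X$ under $D\mapsto[D-x_0]$. By Theorem~\ref{thm:faltings} there is an infinite set $\Sigma$ of exceptional points $x$ of degree $d$ whose classes $[x-x_0]$ lie in a single translate $a+A\subseteq W$. Since $f$ has finite fibres, we can choose $\Sigma$ so that $f$ is injective on it.

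Let $x_1,x_2,x_3\in\Sigma$ be distinct. The class $[x_1-x_0]+[x_2-x_0]-[x_3-x_0]$ again lies in $a+A\subseteq W$, so there is a non-zero $u\in L(x_1+x_2-x_3)$. It vanishes at $x_3$, so it is not constant. Let $X\xrightarrow{f_1}Z\xrightarrow{f_2}Y$ be the decomposition with $K(Z)=K(Y)(u)$, and let $z\in Z$ be a pole of $u$. Then
\[
0<f_1^*(z)\leq(\text{polar divisor of $u$ on $X$})\leq x_1+x_2.
\]
The divisor $f_1^*(z)$ is supported in one fibre of $f$, while $f(x_1)\neq f(x_2)$. Hence $f_1^*(z)$ is $x_1$ or $x_2$. Both points are exceptional, so $\deg f_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are infinitely many exceptional points of degree $d$, and take $x_1,x_2,x_3$ and $u$ as in Proposition~\ref{prop:three}. Then $1,u,\dots,u^{n-1}$ is a basis of $K(X)$ over $K(Y)$ contained in $L\bigl((n-1)(x_1+x_2)\bigr)$. By Lemma~\ref{lem:rr},
\[
\genus(X)\leq1+n(\genus(Y)-1)+2d(n-1)=n\genus(Y)+(2d-1)(n-1),
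\]
which contradicts \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

In the proof above, each new basis element costs two points of $\Sigma$. We now show that one point is enough. Bounding the genus through the growth of linear systems of sums of low degree points is the method of \cite{AH} and \cite{KV}. The principle that a subspace either grows or is stable under a larger field is familiar from the linear analogue of Kneser's theorem \cite{HLX}.

Suppose that there are infinitely many exceptional points of degree $d$, and let $\Sigma$ be as in Proposition~\ref{prop:three}. Write $V(D)$ for the $K(Y)$-linear span of $L(D)$ in $K(X)$. All dimensions below are over $K(Y)$.

\begin{lemma}\label{lem:growth}
For each $k$ with $1\leq k\leq n$, there is a divisor $D$ of degree $(k-1)d$ such that $\dim V(D+x)\geq k$ for infinitely many $x\in\Sigma$.
\end{lemma}

\begin{proof}
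For $k=1$ take $D=0$. Suppose that $D$ works for some $k<n$, and let $\Sigma'$ be the infinite set of $x\in\Sigma$ with $\dim V(D+x)\geq k$. Choose distinct $x_1,x_3\in\Sigma'$. We claim that $D+x_1$ or $D+x_3$ works for $k+1$.

If not, there is an $x_2\in\Sigma'\setminus\{x_1,x_3\}$ such that $V(D+x_1+x_2)$ and $V(D+x_3+x_2)$ both have dimension at most $k$. The four spaces
\[
V(D+x_3)\subseteq V(D+x_3+x_2)\supseteq V(D+x_2)\subseteq V(D+x_1+x_2)
\]
are then one and the same space $V$, of dimension $k$. Take $u\in L(x_1+x_2-x_3)$ as in Proposition~\ref{prop:three}. Multiplication by $u$ sends the first of the four spaces into the last, so $uV\subseteq V$. Thus $V$ is a non-zero ideal of the field $K(Y)[u]=K(X)$. This gives $k=n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:growth} with $k=n$ yields a divisor $D+x$ of degree $nd$ such that $L(D+x)$ contains a basis of $K(X)$ over $K(Y)$. Lemma~\ref{lem:rr} then gives $\genus(X)-1\leq n(d+\genus(Y)-1)$, which contradicts \eqref{eq:sharp}.
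\end{proof}

\begin{thebibliography}{HLX02}

\bibitem[AH91]{AH}
D.~Abramovich and J.~Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem[Der25]{Der}
M.~Derickx, \emph{Contracting low degree points on curves}, arXiv preprint, March 2025.

\bibitem[Fal94]{Fal}
G.~Faltings, \emph{The general case of S.~Lang's conjecture}, in: Barsotti Symposium in Algebraic Geometry (Abano Terme, 1991), Perspect. Math. \textbf{15}, Academic Press, 1994, 175--182.

\bibitem[Fre94]{Fre}
G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem[HLX02]{HLX}
X.-D.~Hou, K.~H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[KV22]{KV}
B.~Kadets and I.~Vogt, \emph{Subspace configurations and low degree points on curves}, arXiv:2208.01067.

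\bibitem[ST01]{ST}
X.~Song and T.~J.~Tucker, \emph{Arithmetic discriminants and morphisms of curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1921--1936.

\bibitem[Sti09]{Sti}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. \textbf{254}, Springer, 2009.

\bibitem[VV24]{VV}
B.~Viray and I.~Vogt, \emph{Isolated and parameterized points on curves}, arXiv:2406.14353.

\bibitem[Voj92]{Voj}
P.~Vojta, \emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing}, J. Amer. Math. Soc. \textbf{5} (1992), 763--804.

\end{thebibliography}

\end{document}
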